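\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{prop}[theo]{Proposition}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uD}{\underline{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fo}{\mathfrak{o}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
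\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Quantum numbers and ladder operators for the\\ Dunkl Dirac equation of an arbitrary reflection group}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The total angular momentum algebra of the $\mathrm S_3$ Dunkl Dirac equation provides two commuting observables, whose joint eigenfunctions are built from Jacobi polynomials. We determine how far such a solution extends. For every finite reflection group $G$ on $\mR^N$ and all positive multiplicities, we find the maximal number of independent quantum numbers that differential-reflection operators of any order can assign to the Dunkl monogenics, or to the Dunkl harmonics, subject to finite selection rules. It equals $N-1-\sum(N_a-2)$, where the sum runs over the irreducible components of rank $N_a\geq3$. In particular, a bispectral orthogonal basis exists if and only if $G$ is a product of groups of rank at most two. There is none for $\mathrm S_N$ with $N\geq4$, nor for $A_3$, $B_3$ or $H_3$. The ladder operators do generalize: for $\mathrm S_N$ we use them to construct $N-1$ independent commuting symmetries of the angular Dirac-Dunkl operator, for every $N$.
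\end{abstract}

\section{Introduction}

This paper concerns the question of when the wave functions of the Dunkl Dirac equation can be written down. We first recall the undeformed situation. For the Hamiltonian
\[
H=\sum_{j=1}^3 e_jp_j+e_0m+V(|x|)
\]
of a Dirac particle in a central potential, the angular parts of the stationary states are the spherical spinors. They form an orthogonal basis with two properties. They are joint eigenfunctions of commuting differential operators, whose eigenvalues are the quantum numbers. They also obey selection rules: the product of one of them with a coordinate $x_j$ is a combination of a bounded number of them. This combination of differential equations and finite recurrence relations is called bispectrality~\cite{DG,GI}. It is shared by the classical orthogonal polynomials and by the Gelfand-Tsetlin bases of spherical harmonics in any dimension.

Replacing the partial derivatives by the Dunkl operators~\cite{Dunkl} of a reflection group $G$ turns spherical harmonics and spinors into Dunkl harmonics and Dunkl monogenics. The Lie algebra $\mathfrak{so}(N)$ becomes the Dunkl angular momentum algebra~\cite{FH}, or the Dunkl total angular momentum algebra~\cite{DOV1}. For $G=\mathrm S_3$ acting on $\mR^3$, De Bie, Oste and Van der Jeugt~\cite{DOV} found two commuting elements $O_0,O_{123}$ of the latter algebra and ladder operators $K_\pm$. They classified the finite-dimensional irreducible representations and expressed the joint eigenfunctions through Jacobi polynomials. They proposed two continuations: the group $\mathrm S_N$ in dimension $N$, and other root systems, starting in dimension three.

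The structure of these algebras has since been studied for arbitrary $G$, see~\cite{CD,Oste,CDO,CDO2}. Explicit orthogonal bases, however, have been obtained only for groups such as $\mathbb Z_2^N$~\cite{DGV,DX}, the dihedral groups~\cite{Dunkl,DLOV} and products of two dihedral groups~\cite{DLO}. The bases of~\cite{Xu,DLOV2} are available for every $G$, but are in general not orthogonal. The difficulty is as old as the theory of Dunkl harmonics. It is the more striking because on $\mR^N$, as opposed to the sphere, the group $\mathrm S_N$ does have a good basis, namely the nonsymmetric Hermite polynomials~\cite{BF}.

We prove that the known examples cannot be continued. Let $N_1,N_2,\dots$ be the ranks of the irreducible components of $G$, and put
\begin{equation}\label{qG}
q(G)=N-1-\sum_{a\,:\,N_a\geq3}(N_a-2).
\end{equation}
Our main result, Theorem~\ref{main}, states that $q(G)$ is the maximal number of independent quantum numbers compatible with finite selection rules. No restriction is placed on the order of the operators or on the form of the recurrence coefficients. As the sphere has dimension $N-1$, a bispectral orthogonal basis exists precisely when all $N_a\leq2$. For $\mathrm S_N$ acting on $\mR^N$ one finds $q(G)=2$ for all $N\geq3$. The count of two quantum numbers reached in~\cite{DOV} is therefore never exceeded in higher dimensions.

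The proof passes to the classical limit. There, selection rules say that the flow of a quantum number has finitely many frequencies, a relative of the ad-condition of Duistermaat and Gr\"unbaum~\cite{DG}. Such a flow generates a torus action which preserves the structures preserved by the flow; this principle is familiar from the theory of action-angle variables~\cite{Zung}. The main step is to show that the Hamiltonian is a polynomial in action variables which have no poles, even in the complex domain. A Hamiltonian of arbitrary degree then produces a \emph{quadratic} invariant with the same first integrals. By a theorem of Steinberg, quadratic invariants cannot distinguish a reflection group from the orthogonal group, and this gives the bound.

One part of the $\mathrm S_3$ solution does extend. In Theorem~\ref{ladder} we construct the analogues of $K_+$ for every $G$ with a nonzero fixed vector, in particular for $\mathrm S_N$. They commute with each other and make the angular Dirac-Dunkl operator completely integrable in the algebraic sense.

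Section~\ref{sec:2} fixes the notation. In section~\ref{sec:3} we state the main theorem and rewrite the problem in matrix form. Section~\ref{sec:4} treats the classical problem, and section~\ref{sec:5} derives the upper bound from it. In section~\ref{sec:6} we show that the bound is attained and construct the ladder operators.

\section{Dunkl harmonics and Dunkl monogenics}\label{sec:2}

Let $N\geq3$ and let $R\subset\mR^N$ be a reduced root system, not necessarily spanning, with $|\alpha|^2=2$. Its reflections $g_\alpha$ generate the group $G$. We fix a $G$-invariant multiplicity function with all $\kappa_\alpha>0$, and set
\[
\cD_j=\partial_{x_j}+\sum_{\alpha\in R_+}\kappa_\alpha\alpha_j\frac{1-g_\alpha}{\langle\alpha,x\rangle},\qquad
z=\sum_{\alpha\in R_+}\kappa_\alpha g_\alpha,\qquad
\gamma=\sum_{\alpha\in R_+}\kappa_\alpha,
\]
and $\lambda=\gamma+(N-2)/2$. With $\mathbb E$ the Euler operator, one has
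\begin{equation}\label{comm}
[\cD_i,x_j]=\delta_{ij}+\sum_{\alpha\in R_+}\kappa_\alpha\alpha_i\alpha_jg_\alpha,\qquad
\sum_jx_j\cD_j=\mathbb E+\gamma-z.
\end{equation}
The facts recalled in this section can be found in~\cite{DX,OSS,DOV1}.

The space $\cH_n$ of Dunkl harmonics consists of the homogeneous polynomials of degree $n$ annihilated by $\sum_j\cD_j^2$. Let $S$ be the unit sphere, with the surface measure weighted by $\prod_{\alpha\in R_+}|\langle\alpha,x\rangle|^{2\kappa_\alpha}$. The polynomial functions on $S$ form the orthogonal direct sum of the $\cH_n$, and
\begin{equation}\label{three}
x_jY-\frac{|x|^2}{2(n+\lambda)}\cD_jY\in\cH_{n+1}\qquad\text{for }Y\in\cH_n.
\end{equation}
Minus the angular part of $\sum_j\cD_j^2$ is an operator $\Lambda$ on $S$ with eigenvalue $n(n+2\lambda)$ on $\cH_n$. It is the positive Laplace-Beltrami operator plus lower order terms, and reflections occur only in its term of order zero.

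Let $\mS$ be an irreducible module of the Clifford algebra $\{e_i,e_j\}=2\delta_{ij}$, with Hermitian $e_j$. The operators $\uD=\sum_je_j\cD_j$ and $\ux=\sum_je_jx_j$ generate $\mathfrak{osp}(1|2)$. The Dunkl monogenics $\cM_n$ are the $\mS$-valued homogeneous polynomials of degree $n$ in $\ker\uD$. By the Fischer decomposition, the $\mS$-valued polynomials form the direct sum of the spaces $\ux^l\cM_n$, and
\begin{equation}\label{fischer}
\cH_n\otimes\mS=\cM_n\oplus\ux\cM_{n-1}
\end{equation}
is an orthogonal sum on $S$. With $L_{ij}=x_i\cD_j-x_j\cD_i$, the angular Dirac-Dunkl operator is
\begin{equation}\label{Gamma}
\Gamma=\frac12\big([\uD,\ux]-1\big)=\frac{N-1}{2}+z-\sum_{i<j}e_ie_jL_{ij}.
\end{equation}
It is denoted by $\Gamma+1$ in~\cite{DOV}. It anticommutes with $\uD$ and $\ux$ and equals $n+\lambda+\frac12$ on $\cM_n$. Hence $(\Gamma-\frac12)^2=\Lambda+\lambda^2$.

If $U\subset\mR^N$ is a $G$-stable subspace, every root lies in $U$ or in $U^\perp$. The same constructions in the variables of $U$ give $\uD_U$, $\ux_U$, $\Gamma_U$, $\Lambda_U$ and $\lambda_U$. We write $V_a$ for the span of the $a$-th irreducible component of $R$, so that $N_a=\dim V_a$.

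\section{Quantum numbers and selection rules}\label{sec:3}

We treat three families of spaces at once:
\[
\text{(I) the invariant harmonics }\cH_n^G,\qquad\text{(II) }\cH_n,\qquad\text{(III) }\cM_n.
\]
Case (I) describes the states of the angular Calogero-Moser model~\cite{FLP}. Accordingly, $\cP$ denotes the space of invariant, scalar or $\mS$-valued polynomial functions on $S$.

\begin{defi}
A \emph{labelling} is an orthogonal decomposition of each space of the family into subspaces, called \emph{multiplets}. In case (III) their images under $\ux$ are counted as multiplets too, so that $\cP$ is always the direct sum of the multiplets.
\begin{itemize}
\item An operator on $\cP$ is \emph{banded} if, for some $m$, it maps every multiplet into a sum of at most $m$ multiplets.
\item The labelling has \emph{selection rules} if multiplication by each $x_j$ is banded. In case (I) this is required of each invariant polynomial instead.
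\item A \emph{quantum number} is an operator $\sum_{g\in G}b_g\,g$ which acts as a scalar on every multiplet. The $b_g$ are differential operators on $S$ with rational coefficients, matrix-valued in case (III).
\item An orthogonal basis of the spaces of the family is \emph{bispectral} if the labelling by its lines has selection rules and $N-1$ algebraically independent quantum numbers.
\end{itemize}
\end{defi}

\begin{theo}\label{main}
In each of the cases (I), (II) and (III), the following holds.
\begin{itemize}
\item[(a)] A labelling with selection rules has at most $q(G)$ algebraically independent quantum numbers, and this bound is attained.
\item[(b)] A bispectral orthogonal basis exists if and only if every irreducible component of $G$ has rank at most two.
\end{itemize}
\end{theo}

\begin{rema}
Suppose that $G$ acts irreducibly on $\mR^N$, as do the groups of type $A_3$, $B_3$ and $H_3$ on $\mR^3$. Then $q(G)=1$. For a labelling with selection rules, every quantum number thus satisfies a polynomial relation with $\Lambda$. It has a bounded number of eigenvalues in each degree, so it cannot resolve the degeneracy.
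\end{rema}

We begin the proof by removing the reflections. In cases (II) and (III), replace a function $\varphi$ by the vector $(\varphi(g^{-1}x))_{g\in G}$, with values in $\tau=\mC^G$ or $\tau=\mC^G\otimes\mS$. In case (I), put $\tau=\mC$. Now $\cP$ is the space of equivariant polynomial maps $S\to\tau$. Its completion is the $L^2$-space of $\tau$-valued functions on one open chamber of $S$, where the weight is smooth and positive. Reflections become constant matrices, and quantum numbers become matrix differential operators. An element of $\cP$ can have any prescribed jet at a point off the mirrors, so such an operator is determined by its action on $\cP$. In particular, a quantum number is equivariant.

We write $T^*S=\{(x,p):|x|=1,\ \langle x,p\rangle=0\}$ and $\ell_{ij}=x_ip_j-x_jp_i$. We shall use the following classical fact~\cite{Thompson}. If a function over a connected open subset of $S$ is a homogeneous polynomial of degree $d$ in $p$ and Poisson commutes with $|p|^2$, then it is a homogeneous polynomial of degree $d$ in the $\ell_{ij}$.

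\begin{prop}\label{matrix}
Let $\cB$ be the algebra of quantum numbers of a labelling with selection rules.
\begin{itemize}
\item[(a)] $\cB$ is commutative, contains $\Lambda$, and is closed under formal adjoints.
\item[(b)] The principal symbol of $b\in\cB$ is a matrix of polynomials in the $\ell_{ij}$, and its characteristic polynomial is $G$-invariant.
\item[(c)] At a point $x$ off the mirrors, every element of $\End\tau$ is the value of a banded operator of order zero with polynomial entries.
\end{itemize}
\end{prop}

\begin{proof}
(a) Only the last assertion needs proof. Let $T$ be the normal operator on $L^2$ which agrees with $b$ on the multiplets. Let $\psi$ lie in a multiplet, and let $u,u'$ be test functions supported away from the mirrors and the poles of $b$. From $\langle b^\dagger u,\psi\rangle=\langle u,b\psi\rangle$ we get $b^\dagger u=T^*u$. As $T$ and $T^*$ have the same domain, $\langle Tu,u'\rangle=\langle u,b^\dagger u'\rangle$, so $Tu=bu$. Then $\langle b^\dagger\psi,u\rangle=\langle\psi,Tu\rangle$ gives $b^\dagger\psi=T^*\psi$.

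(b) The terms of order two and one in $\Lambda$ are scalar. So $[\Lambda,b]=0$ implies that the entries of the symbol Poisson commute with $|p|^2$, and the fact quoted above applies. The invariance follows from the equivariance of $b$.

(c) This is trivial in case (I). In the other cases, note that the banded operators form an algebra. By~\eqref{three}, the operator $\cD_j$ on harmonics is a rescaling of the degree-lowering part of $x_j$. So it is banded, and by~\eqref{comm} so is $z$. The points $g^{-1}x$ are distinct, hence polynomials in the $x_j$ give all diagonal matrices on $\mC^G$. The matrix $z$ is an adjacency matrix, with nonzero weights, of a connected Cayley graph of $G$. Together these generate $\End\mC^G$.

In case (III), $\ux$ permutes the multiplets and $\Gamma$ is scalar on each of them. By~\eqref{Gamma}, the banded operator $\ux[\Gamma,x_j]$ equals $x_j\ux-e_j$ plus reflections with polynomial coefficients. Taking a diagonal block, we obtain the $e_j$ as well.
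\end{proof}

\section{Hamiltonians with finitely many frequencies}\label{sec:4}

Let $\cX$ be the complexification of $T^*S$, a smooth irreducible affine symplectic variety. Let $\Omega$ be an algebraic closure of $\mC(\cX)$, and let $\cK=\mC(\cX)^G$. The Poisson bracket and the derivation $\cE=\sum_jp_j\partial_{p_j}$ extend uniquely to $\Omega$, and they commute with $\Gal(\Omega/\cK)$. Degrees refer to $\cE$. In this section and the next, braces denote the Poisson bracket, $X_f=\{f,\cdot\}$, and two functions are said to commute if their bracket vanishes.

An analytic function on a connected open set $\cW\subset T^*S$ which is algebraic over $\mC(\cX)$ will be regarded as an element of $\Omega$. We consider finitely many of these at a time, and shrink $\cW$ when necessary.

Choose invariant polynomials $a_1(x),\dots,a_{N-1}(x)$ which are algebraically independent on $S$, and put $a_{N-1+j}=\{|p|^2,a_j\}$. The latter are independent linear forms in $p$ for generic $x$. So $a_1,\dots,a_{2N-2}$ is a transcendence basis of $\Omega$.

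\begin{defi}
An element $f\in\Omega$ has \emph{finite spectrum} if, for each $j$, we have $P_j(X_f)a_j=0$ for a monic polynomial $P_j$ whose roots are simple and commute with $f$. We take $P_j$ of least degree and write its roots as $\ii\omega$. The $\omega$ are the \emph{frequencies} of $f$. Each $a_j$ is then a sum of \emph{components} $u\neq0$ with $X_fu=\ii\omega u$.
\end{defi}

\subsection{Action variables}

Let $f$ have finite spectrum. The elements commuting with $f$ form an algebraically closed subfield $\cC\subset\Omega$, closed under the bracket. Choose components $u_1,\dots,u_r$ whose frequencies $\omega_1,\dots,\omega_r$ form a basis of the $\mQ$-span of all frequencies. Distinct monomials $u^k$ have distinct $X_f$-eigenvalues, so the $u_j$ are algebraically independent over $\cC$. Some power of any component lies in $\cC u^k$ for a suitable $k\in\mathbb Z^r$. Hence $\Omega$ is algebraic over $\cC(u)=\cC(u_1,\dots,u_r)$.

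\begin{prop}\label{actions}
The frequencies lie in the Poisson centre $\cZ$ of $\cC$. If $f$ is homogeneous, then $\cZ$ is the algebraic closure of $\mC(I_1,\dots,I_r)$, for algebraically independent $I_j$ of degree one. Moreover, with $\partial_j=\partial/\partial I_j$,
\begin{equation}\label{freq}
\{c,u_j\}=\ii(\partial_jc)\,u_j\qquad\text{for }c\in\cZ.
\end{equation}
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{nosec}
c\in\Omega\text{ and }X_fc\in\cC\quad\Longrightarrow\quad X_fc=0.
\end{equation}
Replacing $c$ by a normalized trace, we may assume $c\in\cC(u)$. Expand $c$ as an iterated Laurent series in the $u_j$. Since $X_f$ acts diagonally on monomials, $X_fc$ has no constant term. This proves~\eqref{nosec}.

For $c\in\cC$, the Jacobi identity gives $X_f(\{c,u_j\}/u_j)=\ii\{c,\omega_j\}\in\cC$. By~\eqref{nosec}, $\omega_j\in\cZ$ and $\{c,u_j\}\in\cC u_j$. Next,
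\[
X_f\frac{\{u_j,u_k\}}{u_ju_k}=\ii\frac{\{\omega_j,u_k\}}{u_k}+\ii\frac{\{u_j,\omega_k\}}{u_j}\in\cC,
\]
so $\{u_j,u_k\}\in\cC u_ju_k$. Consequently, the $\cC$-linear derivations $\theta_j$ of $\Omega$ defined by $\theta_ju_k=\ii\delta_{jk}u_k$ preserve the bracket. They therefore preserve the symplectic form $\Theta$.

Let $f$ be homogeneous, so that $\cE$ preserves $\cC$. The coefficients of $P_j$ are given by Cramer's rule from the equations $X_f^kP_j(X_f)a_j=0$, $0\leq k<\deg P_j$, whose determinant is a nonzero Wronskian. So they are homogeneous, and so are the frequencies and the components. It follows that $[\cE,\theta_j]=0$. Cartan's formula now shows that $\theta_j=X_{I_j}$, where $I_j=\pm\Theta(\cE,\theta_j)$ has degree one. The $I_j$ lie in $\cZ$, and they are independent because the $\theta_j$ are.

Finally, for $c\in\cZ$ the derivation $X_c$ is $\cC$-linear, so $X_c=\sum_jc_j\theta_j$ with $c_j\in\Omega$. This means $dc=\sum_jc_j\,dI_j$. Hence $c$ is algebraic over $\mC(I_1,\dots,I_r)$ and $c_j=\partial_jc$.
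\end{proof}

\subsection{Ramification}

The $I_j$ are multivalued functions on $\cX$. In general, differentiating an algebraic function creates poles along its branch locus. The next result shows that this does not happen for the $\partial_j$, because their monodromy is given by rational matrices.

\begin{prop}\label{ramif}
Let $E/F$ be a finite Galois extension of fields containing $\mC$. Let $v$ be a discrete valuation of $E$, trivial on $\mC$, with valuation rings $\fo_F\subset\fo_E$. Let $\partial_1,\dots,\partial_r$ be commuting $\mC$-derivations of $E$, linearly independent over $E$. Assume that $\Gal(E/F)$, acting by conjugation, preserves their $\mQ$-span and acts faithfully on it. If $\partial_j\fo_F\subset\fo_E$ for all $j$, then $\partial_j\fo_E\subset\fo_E$ for all $j$.
\end{prop}

\begin{proof}
Derivations extend integrally along unramified extensions, so we may replace $F$ by the inertia field. The Galois group is then cyclic, of order $e$ say. There is a uniformizer $\varpi$ of $E$ on which it acts by a faithful character. Then $y=\varpi^e$ is a uniformizer of $F$, and $\fo_E=\fo_F[\varpi]$.

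Take a basis of Galois eigenvectors in the $\mC$-span of the $\partial_j$. Each has the form $\varpi^b\xi$, with $0\leq b<e$ and $\xi$ a derivation of $F$. The hypothesis gives $\xi\fo_F\subset\fo_F$. If $\xi y\in y\fo_F$ for all basis vectors, then $\xi\varpi=\varpi\,\xi y/(ey)\in\fo_E$ and we are done.

Otherwise, fix a basis vector $\partial=\varpi^b\xi$ for which $\xi y$ is a unit. All our derivations are continuous, so we may pass to completions. The kernel $k$ of $\xi$ in $\widehat\fo_F$ is a coefficient field, by Taylor's formula for the derivation $\xi/\xi y$. Thus $\widehat E=k((\varpi))$, the kernel of $\partial$ is $k$, and the Galois group fixes $k$ pointwise.

Every basis vector $\partial'$ commutes with $\partial$, and hence maps $k$ into $k$. If its character is nontrivial, it must therefore vanish on $k$. It is then proportional to $\partial$ over $\widehat E$, so $\partial'=\partial$ by independence. A generator of the Galois group thus has at most one eigenvalue different from $1$. As it acts by a rational matrix of order $e$, either $e=1$, or $e=2$ and $b=1$.

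For $e=1$ there is nothing to prove. In the other case $\partial=\frac12(\xi y)\,d/d\varpi$, so there is a uniformizer $t$ with $\partial t=1$. Every $\partial'$ preserves $k$ and satisfies $\partial't\in k$. So it preserves $k[[t]]=\widehat\fo_E$.
\end{proof}

\subsection{Rotation invariance}

\begin{theo}\label{classical}
Let $f\in\mC[\cX]^G$ be homogeneous and commute with $|p|^2$. Suppose that $f$ has finite spectrum, and that its frequencies are real-valued on some open set $\cW$. Then $f$ is invariant under $\mathrm{SO}(V_a)$ for every $a$.
\end{theo}

\begin{proof}
We may assume that $f$ is not constant. Let $d$ be its degree. For $k\in\mC^r$ we write $\partial_k=\sum_jk_j\partial_j$.

\emph{Monodromy.} The group $\Gal(\Omega/\cK)$ fixes $f$ and the $a_j$. So it preserves $\cC$ and $\cZ$ and permutes the components. By~\eqref{freq}, a component $u$ of frequency $\sum_jk_j\omega_j$, with $k\in\mQ^r$, satisfies $\{c,u\}=\ii(\partial_kc)u$ for all $c\in\cZ$. Hence the Galois group preserves the $\mQ$-span of the $\partial_j$. Since $\cE=\sum_jI_j\partial_j$ on $\cZ$, it acts on the $\mQ$-span of the $I_j$ by the dual representation. Its image $\Pi\subset\mathrm{GL}_r(\mQ)$ is finite, because the $I_j$ are algebraic over $\cK$.

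Let $E\subset\cZ$ be the subfield fixed by the kernel of this representation, and let $F=\cZ\cap\cK$. Then $E/F$ is Galois with group $\Pi$, and $E$ contains the $I_j$ and is stable under the $\partial_j$.

\emph{Absence of poles.} Let $v$ be a valuation of $\Omega$ extending the order of vanishing along a prime divisor of $\cX$. Let $c\in F$ with $v(c)\geq0$. Then $X_c$ preserves the local ring of this divisor. We can write $u_j=\sum_lc_lX_f^la_i$ for some $i$, a finite sum with $c_l\in\cZ$. By~\eqref{freq},
\[
(\ii\partial_jc)^n\,u_j=X_c^nu_j=\sum_lc_l\,X_c^nX_f^la_i\qquad(n\geq0).
\]
The valuation of the right-hand side is bounded below independently of $n$. Hence $v(\partial_jc)\geq0$.

Let $A$ be the ring of elements of $E$ on which all such $v$ are nonnegative. Each $v$ is trivial or discrete on $E$, so Proposition~\ref{ramif} shows that $\partial_jA\subset A$. The ring $A$ is stable under $\Pi$ and contains $f$. Since $\cX$ is normal, $A\cap F\subset\mC[\cX]^G$.

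\emph{A quadratic invariant.} A homogeneous element of $A$ of negative degree is zero, since its norm to $F$ is a regular function of negative degree in $p$. Each $\partial_j$ lowers the degree by one. So all derivatives of $f$ of order $d+1$ vanish, and $f$ is a homogeneous polynomial of degree $d\geq1$ in $I_1,\dots,I_r$. Its derivatives of order $d-1$ are linear forms which belong to $A$. They span the annihilator of
\[
\mathfrak n=\{k\in\mC^r:\partial_kf=0\}.
\]
Now $\partial_jf=\omega_j$, and these functions are real-valued and independent over $\mQ$. So $\mathfrak n$ is defined over $\mR$ and $\mathfrak n\cap\mQ^r=0$. Take a basis of the annihilator with real coefficients, form the sum of its squares, and average over $\Pi$. We obtain a quadratic form
\[
Q=Q(I)\in A\cap F\subset\mC[\cX]^G,\qquad\text{with }\partial_kQ\neq0\text{ for }0\neq k\in\mathbb Z^r.
\]
Since $X_Qu^k=\ii(\partial_kQ)u^k$, Laurent expansion shows that the kernel of $X_Q$ on $\cC(u)$ is $\cC$. Passing to minimal polynomials, the same holds on $\Omega$. Thus every function commuting with $Q$ commutes with $f$, and it remains to show that $Q$ is invariant under $\mathrm{SO}(V_a)$.

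The function $Q$ has degree two and commutes with $|p|^2\in\cC$. So $Q=B(x\wedge p,x\wedge p)$ for a bilinear form $B$ on $\bigwedge^2\mC^N$, which we may average over $G$. Let $N_a\geq2$, and consider
\[
\textstyle\bigwedge^2\mR^N=\bigwedge^2V_a\ \oplus\ (V_a\otimes V_a^\perp)\ \oplus\ \bigwedge^2V_a^\perp
\]
as a module over the $a$-th factor of $G$. Steinberg's theorem states that the exterior powers of an irreducible reflection representation are absolutely irreducible and pairwise inequivalent~\cite[Section 5.1]{GP}. So $B$ does not mix the three summands. On each of them it is the standard form of the irreducible module, tensored with a form on the multiplicity space. Hence $B$ is invariant under $\mathrm O(V_a)$.
\end{proof}

\section{The classical limit}\label{sec:5}

We fix a labelling with selection rules, with algebra of quantum numbers $\cB$.

\subsection{From selection rules to frequencies}

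Let $b,b'\in\cB$ be formally self-adjoint, with Hermitian principal symbols $\beta,\beta'$, and let $d$ be the order of $b$. Take a small connected open set $\cW\subset T^*S$, lying over a coordinate chart of the chamber in which $b$ and $b'$ have no poles. We choose it so that the eigenvalues and eigenprojections of $\beta$ and $\beta'$ are analytic on $\cW$, and different eigenvalues of $\beta$ have disjoint ranges there.

\begin{prop}\label{limit}
Let $f$ be an eigenvalue of $\beta$ and $f'$ an eigenvalue of $\beta'$. Then $\{f,f'\}=0$. Moreover, $f$ has finite spectrum, and its frequencies are real-valued after shrinking $\cW$.
\end{prop}

\begin{proof}
We use the standard semiclassical calculus in the chart~\cite{GMMP,Zworski}. For $\phi\in C_c^\infty(\cW,\End\tau)$, the quantization $\Op(\phi)$ with parameter $\hbar$ is taken with compactly supported kernel. Products and adjoints correspond to those of symbols up to $O(\hbar)$. For scalar $\phi$,
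\begin{equation}\label{calc}
\hbar^{d-1}[b,\Op(\phi)]=-\ii\Op(\{\beta,\phi\})+O(\hbar).
\end{equation}
Let $\psi,\psi'$ be sequences bounded in $L^2$, indexed by a sequence $\hbar\to0$. Along a subsequence, $\langle\Op(\phi)\psi',\psi\rangle\to\int\tr(\phi\,dM')$ for a matrix-valued measure $M'$ on $\cW$. This measure is positive if $\psi'=\psi$. We pass to subsequences without further mention.

We call $M$ a \emph{limit measure} if it arises in this way from a sequence of unit vectors $\psi=\psi'$, each lying in a multiplet of degree $O(1/\hbar)$. Let $\pi,\pi'$ be the eigenprojections belonging to $f,f'$.

\emph{Step 1: for every $\phi\neq0$ there is a limit measure with $\phi M\phi^*\neq0$.} The sum of $\|\Op(\phi)\psi\|^2$ over an orthonormal basis adapted to the multiplets is a squared Hilbert-Schmidt norm, and is at least $c\hbar^{1-N}$. The basis vectors of degree above $D/\hbar$ contribute at most
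\[
D^{-4}\,\|\Op(\phi)\hbar^2\Lambda\|_{HS}^2\leq CD^{-4}\hbar^{1-N}.
\]
Fix $D$ large. There are $O(\hbar^{1-N})$ remaining basis vectors, so one of them satisfies $\|\Op(\phi)\psi\|\geq c'>0$.

\emph{Step 2: transport.} Let $M$ be a limit measure with $\pi M\pi\neq0$, and write $b\psi=\varepsilon\psi$. Since $M\neq0$, the limit $\varepsilon_0$ of $\hbar^d\varepsilon$ is finite, and $(\beta-\varepsilon_0)M=0$. By the choice of $\cW$, this gives $M=\pi M\pi$.

Let $\psi'$ be any bounded sequence of vectors lying in multiplets, with $b\psi'=\varepsilon'\psi'$. Let $M'$ be the joint measure and $\nu'=\tr M'$. For scalar $\phi$ we have
\[
(\varepsilon-\varepsilon')\langle\Op(\phi)\psi',\psi\rangle=\langle[b,\Op(\phi)]\psi',\psi\rangle.
\]
Put $\omega=\lim\hbar^{d-1}(\varepsilon'-\varepsilon)\in[-\infty,\infty]$. If $\omega$ is infinite, \eqref{calc} gives $\nu'=0$. Otherwise $\hbar^d\varepsilon'\to\varepsilon_0$, so that $M'=\pi M'\pi$. As $\pi\{\beta,\phi\}\pi=\{f,\phi\}\pi$, we obtain
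\begin{equation}\label{transport}
X_f\nu'=\ii\omega\nu'
\end{equation}
in the sense of distributions. In particular, $\nu=\tr M$ is invariant under the local flow of $f$.

\emph{Step 3: the frequencies.} Let $a$ be one of the $a_j$. Up to a constant, it is the scalar principal symbol of a banded operator, namely $a_i(x)$ or $\hbar[\Lambda,a_i(x)]$ with $i\leq N-1$. This operator maps $\psi$ to a bounded sequence, because $a_i(x)$ changes the degree by a bounded amount. The image is an orthogonal sum of at most $m$ vectors lying in multiplets, where $m$ does not depend on $\psi$.

Hence $a\nu$ is a sum of at most $m$ measures satisfying~\eqref{transport}. So $\prod_l(X_f-\ii\omega_l)\,a$ vanishes on the support of $\nu$, for at most $m$ distinct real constants $\omega_l$. This support is a union of trajectories. By Step 1, applied to scalar multiples of $\pi$, the union of these supports over all such $M$ is dense in $\cW$.

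It follows that the Wronskian $\Delta_n=\det(X_f^{i+j}a)_{0\leq i,j<n}$ vanishes identically for $n=m+1$. Let $n$ be minimal with $\Delta_{n+1}=0$. Then $P(X_f)a=0$ for a monic $P$ of degree $n$, whose coefficients commute with $f$ and are analytic where $\Delta_n\neq0$. At such points $P$ is the minimal polynomial of $a$ along the trajectory. So its roots are simple and purely imaginary on a dense set. After shrinking $\cW$, they are simple, analytic and purely imaginary everywhere.

\emph{Step 4: commutativity.} Fix $y\in\cW$. By Proposition~\ref{matrix}(c) there is a banded polynomial matrix $T$ with $\pi'T\pi\neq0$ at $y$. By Steps 1 and 2 there is a limit measure $M=\pi M\pi$ such that $M_1=\pi'TMT^*\pi'$ has mass in any prescribed neighbourhood of $y$.

Now $TMT^*$ is the measure of $T\psi$, which is a sum of boundedly many bounded sequences of eigenvectors of $b'$. Hence $M_1$ is carried by finitely many level sets of $f'$. On the other hand, $M_1$ is absolutely continuous with respect to $\nu$, and the invariant measure $\nu$ gives no mass to a hypersurface transversal to $X_f$. So $\{f,f'\}$ vanishes on the support of $M_1$. By continuity it vanishes at $y$.
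\end{proof}

\subsection{The upper bound}

\begin{prop}\label{upper}
The algebra $\cB$ contains at most $q(G)$ algebraically independent elements.
\end{prop}

\begin{proof}
Let $b\in\cB$ be self-adjoint, and let $f_1,\dots,f_s$ be the eigenvalues of its symbol. By Proposition~\ref{limit}, they commute and have finite spectrum with real frequencies. By Proposition~\ref{actions}, the frequencies of each of them commute with all of them. So every $a_j$ is a sum of joint eigenvectors of the commuting derivations $X_{f_l}$.

A coefficient $f$ of the characteristic polynomial is a real polynomial in the $f_l$, and $X_f=\sum_l(\partial f/\partial f_l)X_{f_l}$. Hence $f$ has finite spectrum with real frequencies. By Proposition~\ref{matrix}(b) and Theorem~\ref{classical}, it is invariant under each $\mathrm{SO}(V_a)$. The roots $f_l$ therefore commute with all angular momenta of $V_a$.

Filter $\cB$ by order. The symbols of its elements are commuting matrices over the ring $\mC[\ell]$ generated by the $\ell_{ij}$. They can be triangularized simultaneously over a finite extension of the fraction field. Each diagonal position gives a graded algebra $A'\subset\Omega$. Every element of $\cB$ is a combination of two self-adjoint elements of no higher order. So $A'$ is Poisson commutative and commutes with the angular momenta of every $V_a$.

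For $N_a\geq3$, take orthonormal coordinates in $V_a$ and consider the $N_a-2$ functions
\[
\sum_{i<j\leq k}\ell_{ij}^2,\qquad 2\leq k\leq N_a-1.
\]
These functions, for all $a$, commute with each other and with $A'$. They are independent along a generic orbit of $\prod_a\mathrm{SO}(V_a)$, as one sees on the planes containing the first coordinate axis. The elements of $A'$ are locally constant along these orbits. There are at most $N-1$ independent commuting functions on $\cX$, so the transcendence degree $t$ of $A'$ is at most $q(G)$.

The graded domain $A''$ generated by $A'$ and $\mC[\ell]$ lies in the integral closure of $\mC[\ell]$ in a finite extension, so it is finitely generated. Choose a polynomial subring in $t$ variables in $A'$, and an ideal of $A''$ maximal among those meeting this subring trivially. The quotient has dimension $t$, and $A'$ embeds in it because $A'$ is algebraic over the subring. So the elements of $A'$ of degree at most $n$ span a space of dimension $O(n^t)$.

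The symbols are normal matrices at real points, so a symbol whose eigenvalues all vanish is zero. Hence the elements of $\cB$ of order at most $n$ span a space of dimension $O(n^{q(G)})$. This excludes $q(G)+1$ algebraically independent elements.
\end{proof}

\section{Explicit realizations}\label{sec:6}

\subsection{A labelling with the maximal number of quantum numbers}

The bound is attained by the usual chain of Casimir operators, as in~\cite{DX,DGV,DLO}. Write $\mR^N=U_1\oplus\dots\oplus U_s$, where the $U_i$ are the spaces $V_a$ together with orthogonal lines spanning the fixed space of $G$. Let $\mathcal U$ consist of the $U_i$ with $\dim U_i\geq2$ and of the sums $U_1\oplus\dots\oplus U_i$ with $i\geq2$. It has $q(G)$ members, any two of which are nested or orthogonal.

\begin{proof}[Proof of Theorem~\ref{main}]
For $U\in\mathcal U$, take the Casimir operator $\Lambda_U$ in cases (I) and (II), and $\Gamma_U^2$ in case (III). These operators are symmetric, commute with each other, and preserve the spaces of the family. In case (III) they also commute with $\ux$. We take their joint eigenspaces as multiplets.

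The eigenvalue belonging to $U$ is an injective function of the degree $k_U$ of the harmonic or monogenic factor in the Fischer decomposition for $U$. By~\eqref{three} and~\eqref{fischer}, and since the $\cD_j$ preserve monogenicity, multiplication by a coordinate changes each $k_U$ by at most one. So the labelling has selection rules.

In a tensor product of lowest weight modules, the degrees $k$ and $k'$ couple to $k+k'+2j$ for $\mathfrak{sl}(2)$, and to $k+k'+j$ for $\mathfrak{osp}(1|2)$. Each $j\geq0$ occurs once. The degrees $k_{U_i}$ with $\dim U_i\geq2$ independently take infinitely many values. Given these, so does each successive degree along the chain. The joint spectrum is therefore Zariski dense, and the $q(G)$ operators are algebraically independent. With Proposition~\ref{upper}, this proves (a).

If some $N_a\geq3$, then $q(G)<N-1$ and there is no bispectral basis. If all $N_a\leq2$, the spaces of harmonics and monogenics on each $U_i$ have bounded dimension. By the coupling rules, so do the multiplets. Any choice of orthogonal bases in them is then bispectral. This proves (b).
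\end{proof}

For $\mathrm S_3$ in case (III), the two operators are $O_0^2$ and $-O_{123}^2$, and the basis $\psi^\pm_{n,k}$ of~\cite{DOV} is one of the bases obtained in this way.

\subsection{Ladder operators}

Suppose now that $G$ is nontrivial and fixes a unit vector, as is the case for $\mathrm S_N$ on $\mR^N$. Let $w$ and $e_w$ be the coordinate and the Clifford generator along this vector, and let $U$ be its orthogonal complement. For $\xi\in U$, put $x_\xi=\langle\xi,x\rangle$ and $\cD_\xi=\sum_j\xi_j\cD_j$, and define
\[
J=\Gamma_Ue_w,\qquad O_\xi=x_\xi\partial_w-w\cD_\xi+\tfrac12[\uD_U,x_\xi]e_w,\qquad K_\xi=\big\{J,\,O_\xi+[J,O_\xi]\big\}.
\]
Here the braces denote the anticommutator. The $O_\xi$ are total angular momentum operators. For $\mathrm S_3$ and the Pauli matrices, $J$ is the operator $O_0$ of~\cite{DOV} and each $K_\xi$ is a multiple of $K_+$. The construction follows the idea of Mickelsson's step operators~\cite{Mickelsson}. The proof uses the commutativity of monogenic projections of coordinates, which also underlies~\cite{DLOV2}.

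\begin{theo}\label{ladder}
The operators $K_\xi$ commute with $\uD$ and $\ux$, and
\[
[J,K_\xi]=K_\xi,\qquad[K_\xi,K_\eta]=0\qquad(\xi,\eta\in U).
\]
The commutative algebra generated by $\Gamma$ and the $K_\xi$ contains $N-1$ algebraically independent elements.
\end{theo}

\begin{proof}
The operator $J$ commutes with each of $\uD_U,\ux_U,e_w,w,\partial_w$. By~\eqref{comm} we have $[\uD_U,x_\xi]=[\cD_\xi,\ux_U]$. The anticommutators of this element with $\uD_U$ and $\ux_U$ are $2\cD_\xi$ and $2x_\xi$. It follows that $O_\xi$, and hence $K_\xi$, commutes with $\uD=\uD_U+e_w\partial_w$ and $\ux=\ux_U+e_ww$. Put $T_\xi=\{J,x_\xi+[J,x_\xi]\}$. This operator commutes with $\ux_U,e_w,w,\partial_w$, and
\begin{equation}\label{KT}
K_\xi=T_\xi\partial_w-\tfrac12w[\uD_U^2,T_\xi]+\tfrac12[\uD_U,T_\xi]e_w.
\end{equation}

The $\mS$-valued polynomials are spanned by the vectors $\ux_U^l\psi$, where $\uD_U\psi=0$, $\psi$ is homogeneous of degree $k$ in the variables of $U$, and $e_w\psi=\epsilon\psi$ with $\epsilon=\pm1$. Then $J\psi=\epsilon j\psi$, with $j=k+\lambda_U+\frac12>\frac12$. By~\eqref{three} and~\eqref{fischer},
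\[
x_\xi\psi=\psi_++\ux_U\psi_0+\frac{1}{2j-1}\,\ux_U^2\cD_\xi\psi,
\]
with $\psi_+,\psi_0\in\ker\uD_U$. The three terms have $J$-eigenvalues $\epsilon(j+1)$, $-\epsilon j$ and $\epsilon(j-1)$. Therefore
\[
T_\xi\psi=2(2j+1)\psi_+\quad\text{if }\epsilon=1,\qquad T_\xi\psi=-2\ux_U^2\cD_\xi\psi\quad\text{if }\epsilon=-1.
\]
In both cases $T_\xi$ raises $J$ by one, so $[J,K_\xi]=K_\xi$.

For $\epsilon=1$, the vector $T_\xi T_\eta\psi$ is a fixed multiple of the monogenic part of $x_\xi x_\eta\psi$. For $\epsilon=-1$ it equals $4\ux_U^4\cD_\xi\cD_\eta\psi$. So it is symmetric in $\xi$ and $\eta$. Moreover, $\uD_U$ acts on $T_\eta\ux_U^l\psi$ by removing one factor $\ux_U$ and multiplying by a constant independent of $\eta$. Hence $T_\xi\uD_U^nT_\eta$ is symmetric in $\xi$ and $\eta$ for every $n\geq0$. By~\eqref{KT}, so is $K_\xi K_\eta$.

For the independence we compute principal symbols. Put $\mu=|x_U\wedge p_U|$ and $y=p_wx_U-wp_U\in U$. The symbol of $O_\xi$ is $\ii\langle\xi,y\rangle$, and the symbol of $J$ has square $\mu^2$. The operator $J^2=\Lambda_U+\Gamma_U+\lambda_U^2-\frac14$ has reflections only in order zero. The flow of $\mu$ rotates the plane of $x_U$ and $p_U$, which contains $y$. So the symbol of $K_\xi=\{J,O_\xi\}+[J^2,O_\xi]$ has eigenvalues $\langle\xi,\zeta\rangle$, where
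\[
\zeta=2\mu\,(y^\perp\pm\ii y)
\]
and $y^\perp$ is $y$ turned through a right angle in that plane. The symbol of $\Gamma^2$ is
\[
\mu^2+|y|^2=\mu^2+\frac{|\zeta|^2}{8\mu^2}.
\]
The pairs $(\zeta,\mu)$ fill an open subset of the product of $\mR$ with the null cone of $U\otimes\mC$, and this cone has complex dimension $N-2$. Hence $N-2$ of the $K_\xi$, together with $\Gamma^2$, have algebraically independent symbols. These operators are then algebraically independent.
\end{proof}

The $K_\xi$ act nilpotently on each $\cM_n$. They are thus not quantum numbers of any labelling, in agreement with Theorem~\ref{main}.

\section{Conclusion}

We determined, for every finite reflection group, the maximal number of independent quantum numbers of Dunkl harmonics and Dunkl monogenics that are compatible with finite selection rules. A bispectral orthogonal basis exists exactly for the products of groups of rank one and two. This decides whether the explicit solution of the $\mathrm S_3$ Dunkl Dirac equation has a bispectral counterpart in the two directions proposed in~\cite{DOV}. It has none for $\mathrm S_N$ with $N\geq4$, and none for the irreducible root systems of rank three or more. The ladder operators extend to all $\mathrm S_N$ and yield $N-1$ independent commuting symmetries.

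Theorem~\ref{main} does not exclude orthogonal bases which have only one of the two bispectral properties, nor bases which are not orthogonal. In particular, it does not decide whether the angular Calogero-Moser Hamiltonian has a complete set of commuting self-adjoint integrals. It shows that, once a component of rank at least three is present, the joint eigenfunctions of such a set cannot satisfy recurrence relations of bounded length.

\end{document}
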